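\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Gutzmer's formula from Taylor's formula]
{Gutzmer's formula for Hermite expansions from Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gutzmer's formula, Hermite and Laguerre polynomials, Gaussian
measure, entire functions}
\subjclass{Primary: 42C10; Secondary: 33C45, 43A90}

\begin{abstract}
We give a short and elementary proof of Thangavelu's Gutzmer formula for
Hermite expansions. A real change of variables reduces it to Parseval's
identity for Taylor series on spheres. The proof applies to every entire
function, whether or not the two sides are finite. We also recover the
descriptions of entire vectors and of the image of the Hermite semigroup.
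\end{abstract}

\maketitle

\section{\bf Introduction}

The classical formula of Gutzmer expresses the mean of $|G|^2$ over a circle,
for a holomorphic function $G$, through the Taylor coefficients of $G$.
Versions in which the circle is replaced by an orbit of a larger group were
found by Lassalle \cite{La} for compact symmetric spaces and by Faraut
\cite{Fa} for noncompact ones. Thangavelu \cite{T1} obtained a version for
Hermite expansions. It has since been applied to Toeplitz operators \cite{JT},
analytic vectors \cite{GT} and holomorphic Sobolev spaces \cite{T2}. The
purpose of this note is to show that it follows directly from the classical
formula, written for spheres in $\C^n$.

Let $P_k$ be the orthogonal projection of $L^2(\R^n)$ onto the eigenspace of
$H=-\Delta+|\xi|^2$ with eigenvalue $2k+n$. For $z,w\in\C^n$ write
$z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$, and for an entire function $F$ put
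$$ \pi(z,w)F(\xi)=e^{i(z\cdot\xi+\frac12 z\cdot w)}F(\xi+w),\qquad \xi\in\R^n.$$
The group $K=Sp(n,\R)\cap O(2n,\R)$, with Haar probability measure $d\sigma$,
acts linearly on $\C^n\times\C^n$. The Laguerre functions are
$$ \varphi_k(z,w)=L_k^{n-1}\big(\tfrac12(z^2+w^2)\big)e^{-\frac14(z^2+w^2)}.$$
The following is Theorem 1.1 of \cite{T1}.

\begin{thm}[Thangavelu]\label{main}
Suppose that $F$ is entire on $\C^n$, and let $f=F|_{\R^n}$. For all $z=x+iy$
and $w=u+iv$ in $\C^n$,
\begin{multline}\label{gutz}
\int_{\R^n}\int_K|\pi(\sigma.(z,w))F(\xi)|^2\,d\sigma\,d\xi\\
=e^{u\cdot y-v\cdot x}\sum_{k=0}^\infty\frac{k!\,(n-1)!}{(k+n-1)!}\,
\varphi_k(2iy,2iv)\,\|P_kf\|_2^2 .
\end{multline}
\end{thm}

We prove this as an identity in $[0,\infty]$, for each fixed $(z,w)$ and with
no growth condition on $F$. If $f\notin L^2(\R^n)$ the right side is read as
$+\infty$, and the assertion is that the left side diverges as well.

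The proof also leads quickly to the image of the Hermite semigroup, which was
determined by Byun \cite{By}; see also Karp \cite{Ka} and \cite{T1}. For $t>0$
put
$$U_t(x,y)=2^n(\sinh 4t)^{-n/2}e^{\tanh(2t)|x|^2-\coth(2t)|y|^2}.$$

\begin{cor}\label{semi}
The restriction to $\R^n$ of an entire function $F$ lies in $e^{-tH}L^2(\R^n)$
exactly when $\int_{\R^{2n}}|F(x+iy)|^2U_t(x,y)\,dx\,dy<\infty$.
\end{cor}

Some words on the method are in order. The argument in \cite{T1} computes the
norms $\|\pi(z,w)\Phi_\alpha\|_2$ for the Hermite functions $\Phi_\alpha$ from
Mehler's formula. It expands $\pi$ in a Fourier series over a maximal torus of
$K$, using the homogeneity of the special Hermite functions, and then invokes
a formula for the $K$-averages of those functions. Convergence is controlled
by Perron's asymptotic formula for Laguerre polynomials. The papers
\cite{JT,GT,T2} quote the result from \cite{T1}, and we know of no other
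published proof.

None of these tools is needed here. Put $G(\zeta)=e^{\zeta^2/2}F(\zeta)$.
Completing a square shows that $\|\pi(z,w)F\|_2$ is, up to an explicit factor,
the Gaussian $L^2$ norm of the translate $G(\cdot-y+iv)$. Under $K$ the vector
$-y+iv$ sweeps out a sphere in $\C^n$, and on that sphere the terms of Taylor's
formula are orthogonal. What remains are the Gaussian norms of the derivatives
of $G$, which can be read off from the Hermite coefficients. We never continue
the Hermite series into the complex domain or move a contour, so no estimates
are required.

The ingredients are old. The change of variables is the Cameron--Martin shift
in finite dimensions. Lemma \ref{sphere} is the classical Gutzmer formula in
several variables (cf.\ \cite[\S1.4]{Ru}). Lemma \ref{deriv} is a standard
identity of Gaussian analysis (cf.\ \cite[\S1.2]{Nu}). Expanding a norm of a
holomorphic function as a weighted sum over its derivatives is familiar from
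the Taylor map of Segal--Bargmann theory, surveyed in \cite{Ha}. Our
contribution is the observation that these facts combine to give
\eqref{gutz}. Both lemmas are proved below.

\section{\bf Preliminaries}

We use multi-index notation, with $\N=\{0,1,2,\dots\}$. Let
$d\gamma(\xi)=e^{-|\xi|^2}d\xi$ on $\R^n$, and let $\|\cdot\|_\gamma$ be the
norm of $L^2(\gamma)$. The normalised Hermite polynomials $H_\beta$,
$\beta\in\N^n$, are defined by
$$ H_\beta(\xi)e^{-|\xi|^2}
=(\pi^{n/2}2^{|\beta|}\beta!)^{-1/2}(-\partial)^\beta e^{-|\xi|^2}.$$
They form an orthonormal basis of $L^2(\gamma)$, and the Hermite functions
$\Phi_\beta=H_\beta e^{-|\xi|^2/2}$ with $|\beta|=k$ span the range of $P_k$.
The definition and the rule
$\partial_jH_\beta=\sqrt{2\beta_j}\,H_{\beta-e_j}$ give
\begin{equation}\label{ladder}
(-\partial)^\alpha\big(H_\beta e^{-|\xi|^2}\big)
=m_{\alpha,\beta}H_{\alpha+\beta}e^{-|\xi|^2},\qquad
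\partial^\alpha H_{\alpha+\beta}=m_{\alpha,\beta}H_\beta,
\end{equation}
where $m_{\alpha,\beta}^2=2^{|\alpha|}(\alpha+\beta)!/\beta!$. Also
$\partial^\alpha H_\mu=0$ unless $\mu-\alpha\in\N^n$. About Laguerre
polynomials we need only their explicit form
$L_k^{n-1}(s)=\sum_{j=0}^k\binom{k+n-1}{k-j}(-s)^j/j!$. It shows that
\begin{equation}\label{lag}
\lambda_k(r):=\sum_{j=0}^k\binom kj\frac{(n-1)!}{(n-1+j)!}\,(2r^2)^j
=\frac{k!\,(n-1)!}{(k+n-1)!}\,L_k^{n-1}(-2r^2).
\end{equation}
These facts about Hermite and Laguerre polynomials are in
\cite[Chapter V]{Sz}.

Let $S$ be the unit sphere of $\C^n$, and $d\omega$ its rotation invariant
probability measure.

\begin{lem}\label{sphere}
If $G$ is entire, $\eta\in\C^n$ and $r\ge0$, then
$$\int_S|G(\eta+r\omega)|^2\,d\omega
=\sum_{j=0}^\infty\frac{(n-1)!}{(n-1+j)!}\,r^{2j}
\sum_{|\alpha|=j}\frac{|\partial^\alpha G(\eta)|^2}{\alpha!}.$$
\end{lem}

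\begin{proof}
Writing
$\pi^{-n}\int_{\C^n}a^\alpha\bar a^\beta e^{-|a|^2}da
=\alpha!\,\delta_{\alpha\beta}$
in polar coordinates, we see that the monomials are orthogonal on $S$ and that
$$\int_S|\omega^\alpha|^2\,d\omega=\frac{(n-1)!\,\alpha!}{(n-1+|\alpha|)!}.$$
Now apply Parseval's identity to the series
$G(\eta+r\omega)=\sum_\alpha\partial^\alpha G(\eta)(r\omega)^\alpha/\alpha!$,
which converges uniformly on $S$.
\end{proof}

\begin{lem}\label{deriv}
Let $f\in L^2(\R^n)$ be smooth and let $g=e^{|\xi|^2/2}f$. For every $j\in\N$
we have, in $[0,\infty]$,
$$\sum_{|\alpha|=j}\frac{\|\partial^\alpha g\|_\gamma^2}{\alpha!}
=2^j\sum_{k=j}^\infty\binom kj\|P_kf\|_2^2 .$$
\end{lem}

\begin{proof}
Put $c_\mu=(f,\Phi_\mu)$, so that $g=\sum c_\mu H_\mu$ in $L^2(\gamma)$. We
claim that
\begin{equation}\label{one}
\|\partial^\alpha g\|_\gamma^2
=\sum_\beta m_{\alpha,\beta}^2\,|c_{\alpha+\beta}|^2 .
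\end{equation}
By Parseval's identity it suffices to show that, if either side is finite,
then $\partial^\alpha g=\sum_\beta m_{\alpha,\beta}c_{\alpha+\beta}H_\beta$ in
$L^2(\gamma)$.

Suppose the right side is finite. By \eqref{ladder} the last series is the
termwise derivative of $\sum c_\mu H_\mu$. Both series converge in
$L^2(\gamma)$, hence as distributions, so its sum is $\partial^\alpha g$.

Suppose the left side is finite. Integration by parts and \eqref{ladder} give
$$\int(\partial^\alpha g)H_\beta\,d\gamma
=\int g\,(-\partial)^\alpha\big(H_\beta e^{-|\xi|^2}\big)\,d\xi
=m_{\alpha,\beta}c_{\alpha+\beta}.$$
To justify this, multiply $H_\beta$ by $\chi(\xi/R)$, where
$\chi\in C_c^\infty(\R^n)$ equals $1$ near $0$, and let $R\to\infty$.
Dominated convergence applies because the product of $g$ or $\partial^\alpha g$
with any polynomial lies in $L^1(\gamma)$. This proves \eqref{one}.

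Finally, $m_{\alpha,\beta}^2/\alpha!=2^{|\alpha|}\binom{\mu}{\alpha}$ with
$\mu=\alpha+\beta$. Comparing coefficients in
$\prod_i(1+s)^{\mu_i}=(1+s)^{|\mu|}$ gives
$\sum_{|\alpha|=j}\binom\mu\alpha=\binom{|\mu|}j$. Since
$\|P_kf\|_2^2=\sum_{|\mu|=k}|c_\mu|^2$, the lemma follows on dividing
\eqref{one} by $\alpha!$ and summing over $|\alpha|=j$.
\end{proof}

It remains to recall how $K$ acts. Its elements are the real matrices
$\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$ for which
$\sigma=a+ib$ is unitary \cite[Chapter 4]{Fo}, and
$\sigma.(z,w)=(az-bw,\,bz+aw)$. In terms of real and imaginary parts, $\sigma$
therefore sends $x+iu$ to $\sigma(x+iu)$ and $y+iv$ to $\sigma(y+iv)$. It
preserves $u\cdot y-v\cdot x$ and $|y|^2+|v|^2$. As $U(n)$ is transitive on
$S$, the vector $\sigma(y+iv)$ is uniformly distributed, under $d\sigma$, on
the sphere of radius $|y+iv|$.

\section{\bf The main results}

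\begin{proof}[Proof of Theorem \ref{main}]
Put $G(\zeta)=e^{\zeta^2/2}F(\zeta)$, $g=G|_{\R^n}$ and
$r=(|y|^2+|v|^2)^{1/2}$. All integrands and summands below are nonnegative, so
Tonelli's theorem permits every interchange.

By the definition of $\pi(z,w)$,
$$|\pi(z,w)F(\xi)|^2
=e^{-2y\cdot\xi-u\cdot y-v\cdot x}\,e^{|v|^2-|\xi+u|^2}\,|G(\xi+u+iv)|^2 .$$
Make the real substitution $\eta=\xi+u+y$. Since
$-2y\cdot\xi-|\xi+u|^2=-|\eta|^2+|y|^2+2u\cdot y$, we get
\begin{equation}\label{shift}
\int_{\R^n}|\pi(z,w)F(\xi)|^2\,d\xi
=e^{u\cdot y-v\cdot x+r^2}\int_{\R^n}|G(\eta-y+iv)|^2\,d\gamma(\eta).
\end{equation}
Replace $(z,w)$ by $\sigma.(z,w)$ and integrate over $K$. The exponential
factor does not change. The vector $-y+iv$ is replaced by
$-\overline{\sigma(y+iv)}$, which is uniformly distributed on $rS$. Hence the
left side of \eqref{gutz} equals $e^{u\cdot y-v\cdot x+r^2}M(r)$, where
$$M(r)=\int_{\R^n}\int_S|G(\eta+r\omega)|^2\,d\omega\,d\gamma(\eta).$$
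By Lemma \ref{sphere},
$$M(r)=\sum_{j=0}^\infty\frac{(n-1)!}{(n-1+j)!}\,r^{2j}
\sum_{|\alpha|=j}\frac{\|\partial^\alpha g\|_\gamma^2}{\alpha!}.$$
(For $r=0$ only the term $j=0$ is present.) That term is $\|f\|_2^2$, so
$M(r)=\infty$ if $f\notin L^2(\R^n)$. If $f\in L^2(\R^n)$, Lemma \ref{deriv}
and \eqref{lag} give
\begin{equation}\label{mean}
M(r)=\sum_{k=0}^\infty\lambda_k(r)\,\|P_kf\|_2^2 .
\end{equation}
Since $\varphi_k(2iy,2iv)=e^{r^2}L_k^{n-1}(-2r^2)$, this is \eqref{gutz}.
\end{proof}

The proof uses $F$ only near the points $\zeta$ with
$|\operatorname{Im}\zeta|\le r$. It therefore applies unchanged to functions
holomorphic in a tube $|\operatorname{Im}\zeta|<t$, provided
$|y|^2+|v|^2<t^2$.

Theorems 3.1 and 3.2 of \cite{T1} also identify the functions for which
\eqref{gutz} is always finite, that is, the entire vectors of the
Schr\"odinger representation. We did not need this description, but it can
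now be deduced without asymptotic formulas.

\begin{thm}\label{entire}
For $f\in L^2(\R^n)$ the following are equivalent.
\begin{enumerate}
\item[(i)] For each $t>0$ there is $C_t$ such that
$\|P_kf\|_2\le C_te^{-2t\sqrt k}$ for all $k$.
\item[(ii)] $f$ agrees almost everywhere with the restriction of an entire
function $F$ for which the left side of \eqref{gutz} is finite for all $z,w$.
\end{enumerate}
\end{thm}

\begin{proof}
For $1\le j\le k$ we have $(k/j)^j\le\binom kj\le k^j/j!$ and
$j!\le(n-1+j)!/(n-1)!\le(nj)^j$. Hence \eqref{lag} gives, for each such $j$,
$$\Big(\frac{2kr^2}{nj^2}\Big)^j\le\lambda_k(r)
\le\sum_{l=0}^\infty\frac{(2kr^2)^l}{(l!)^2}\le e^{2r\sqrt{2k}}.$$

Assume (ii) and fix $t>0$. Take $2r^2=25ent^2$ and $j=\lceil4t\sqrt k\rceil$.
For large $k$ we have $j\le\min(k,5t\sqrt k)$, and so
$\lambda_k(r)\ge e^j\ge e^{4t\sqrt k}$. The series \eqref{mean} converges by
Theorem \ref{main}, so its terms are bounded, and (i) follows.

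Assume (i). By the upper bound, the series in \eqref{mean} converges for every
$r$. In view of Theorem \ref{main} we only have to produce $F$. Let
$G_N=\sum_{|\mu|\le N}(f,\Phi_\mu)H_\mu$ and fix $r>0$. If $Q$ is a holomorphic
polynomial, then $|Q|^2$ is subharmonic, and the Poisson integral for the ball
gives
$$|Q(\zeta)|^2\le C_n\int_S|Q(\eta+r\omega)|^2\,d\omega
\qquad\text{when }|\zeta-\eta|\le r/2.$$
Take $Q=G_{N'}-G_N$ with $N<N'$. Integrate against $d\gamma(\eta)$ over
$|\eta|\le r/4$ and apply \eqref{mean} to $e^{-\zeta^2/2}Q$. This yields
$$\sup_{|\zeta|\le r/4}|G_{N'}(\zeta)-G_N(\zeta)|^2
\le C_{n,r}\sum_{N<k\le N'}\lambda_k(r)\|P_kf\|_2^2 .$$
Thus $G_N$ converges locally uniformly on $\C^n$ to an entire function $G$.
Since $e^{-|\xi|^2/2}G_N\to f$ in $L^2(\R^n)$, we may take
$F=e^{-\zeta^2/2}G$.
\end{proof}

\section{\bf Some consequences}

Averaging \eqref{mean} over the radius, with a Gaussian weight, gives the
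image of the Hermite semigroup.

\begin{proof}[Proof of Corollary \ref{semi}]
Let $s=(e^{4t}-1)/2$ and $d\nu(a)=(\pi s)^{-n}e^{-|a|^2/s}\,da$ on $\C^n$.
Then $\int|a|^{2j}d\nu=s^j(n-1+j)!/(n-1)!$. By \eqref{lag} and the binomial
theorem, $\int\lambda_k(|a|)\,d\nu=(1+2s)^k=e^{4kt}$. So \eqref{mean} implies
$$\int_{\R^n}\int_{\C^n}|G(\eta+a)|^2\,d\nu(a)\,d\gamma(\eta)
=\sum_{k=0}^\infty e^{4kt}\|P_kf\|_2^2,$$
both sides being infinite if $f\notin L^2(\R^n)$. Write $\eta+a=x+iy$, use
$|G(x+iy)|^2=e^{|x|^2-|y|^2}|F(x+iy)|^2$, and carry out the Gaussian integral
in $\eta$. The left side becomes
$$(\pi s(1+s))^{-n/2}\int_{\R^{2n}}|F(x+iy)|^2
e^{\frac{s}{1+s}|x|^2-\frac{1+s}{s}|y|^2}\,dx\,dy .$$
As $s/(1+s)=\tanh 2t$ and $s(1+s)=\frac12e^{4t}\sinh4t$, we arrive at
$$(2\pi)^{-n/2}\int_{\R^{2n}}|F(x+iy)|^2U_t(x,y)\,dx\,dy
=\sum_{k=0}^\infty e^{2(2k+n)t}\|P_kf\|_2^2 .$$
The right side is finite exactly when $f\in e^{-tH}L^2(\R^n)$.
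\end{proof}

Every element of $e^{-tH}L^2(\R^n)$ satisfies condition (i) of Theorem
\ref{entire}, so the corollary accounts for the whole image.

Finally, both sides of \eqref{gutz} are finite Hermitian forms on the span of
the Hermite functions. Polarisation therefore returns the orthogonality
relations of \cite[Corollary 4.1]{T1}.

\begin{cor}
Let $z,w\in\C^n$, $\alpha,\beta\in\N^n$ and $k=|\alpha|$. Then
\begin{multline*}
\int_{\R^n}\int_K\pi(\sigma.(z,w))\Phi_\alpha(\xi)\,
\overline{\pi(\sigma.(z,w))\Phi_\beta(\xi)}\,d\sigma\,d\xi\\
=e^{u\cdot y-v\cdot x}\,\frac{k!\,(n-1)!}{(k+n-1)!}\,
\varphi_k(2iy,2iv)\,\delta_{\alpha\beta}.
\end{multline*}
\end{cor}

\end{document}
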